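# Biassociahedra from a two-line recursion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Saneblidze and Umble realize the free matrad $\mathcal H_\infty$, which governs $A_\infty$-bialgebras, as the cellular chains of biassociahedra. Their original definition needs a repair, which they later gave through a theory of framed matrices. We give a different repair and a short proof of the theorem in all bidegrees and over every commutative ring. One piecewise linear recursion produces the monomials of the matrad and the support functions of the polytopes. The resulting biassociahedra are convex, as conjectured by Markl.

## 1. Introduction

Let $\Bbbk$ be a commutative ring. Let $\mathsf F$ be the free graded PROP on generators $\theta_m^n$ with $m$ inputs, $n$ outputs and degree $m+n-3$, where $m,n\ge1$ and $m+n\ge3$. Its monomials are directed acyclic graphs with numbered legs and with ordered incoming and outgoing edges at each vertex. An ordering of the vertices fixes the sign of a monomial. We write $\theta_1^1$ for the bare edge.

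A *column* $U=(U_1,\dots,U_q)$ of graphs with $p$ inputs each and a *row* $D=(D_1,\dots,D_p)$ of graphs with $q$ outputs each form a *fraction* $U/D$: join output $l$ of $D_k$ to input $k$ of $U_l$. The fraction is *proper* if both $U$ and $D$ contain a vertex.

Saneblidze and Umble [SU1] select certain columns and rows by means of a cellular diagonal. Their *free matrad* $\mathcal H_\infty$ is spanned by the $\theta_m^n$ and the fractions of selected columns by selected rows. Its differential is the derivation given by

$$\partial\theta_m^n=\sum \pm\, U/D, \tag{1}$$

summed over the distinct selected proper fractions with $m$ inputs, $n$ outputs and degree $m+n-4$. Their main theorem [SU1, Theorem 1] is an isomorphism of chain complexes $(\mathcal H_\infty)_{n,m}\cong C_*(KK_{n,m})$ that extends the standard one for associahedra.

### Previous results

- Markl [M1] constructed a minimal model of the bialgebra PROP in characteristic zero and computed its differential for $m+n\le6$. He conjectured that the differential of each generator is the sum of the facets of a convex polytope [M1, Conjecture 31].
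- Saneblidze and Umble [SU2] report that the differential of [SU1] fails to preserve their coherence condition in bidegree $(4,4)$. They redefine $\mathcal H_\infty$ and $KK$ using framed matrices, which are equivalence classes of paths of generalized bipartition matrices. This is the only treatment of all bidegrees that I know.
- The coarser *step-one* biassociahedra were described by Markl [M2] and realized as convex polytopes by Chapoton and Pilaud [CP]. Their faces are fiber products rather than products, so they do not give a differential on $\mathsf F$.

### What is proved here

The selection rule printed in [SU1] has to be amended in any proof: with that rule $\partial^2\neq0$ (Proposition 6.2). We keep the form of the definition and formula (1), and use the selection rule of Definition 5.1.

**Theorem.** *There are convex polytopes $KK_{n,m}$, for $m,n\ge1$, with the following properties. Here $KK_{1,1}$ is a point, and otherwise $\dim KK_{n,m}=m+n-3$.*

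1. *The nonempty faces $F_G$ of $KK_{n,m}$ are indexed by the monomials $G$ of $(\mathcal H_\infty)_{n,m}$. The face $F_G$ is combinatorially a product, with one factor $KK_{q,p}$ for each vertex $\theta_p^q$ of $G$.*
2. *For suitable signs in (1), the map $G\mapsto F_G$ is an isomorphism of chain complexes*
$$\iota:(\mathcal H_\infty)_{n,m}\longrightarrow C_*(KK_{n,m};\Bbbk).$$
*Over $\mathbb Z$ these signs are unique up to replacing generators by their negatives.*
3. *$KK_{1,n}$ and $KK_{n,1}$ are the associahedron $K_n$, and on them $\iota$ is the standard isomorphism $\mathcal A_\infty(n)\cong C_*(K_n)$.*
4. *$\mathcal H_\infty$ resolves the bialgebra matrad $\mathcal H$, which is $\Bbbk$ in each bidegree.*

Sections 2–5 contain the whole proof. It uses linear algebra, elementary convexity and Brouwer's fixed point theorem. It needs no bipermutahedra, subdivisions, quotients or combinatorial formula for a diagonal. To my knowledge the construction and the convexity statement are new.

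Section 6 shows that the terms of (1) are those of [SU1] when $\min(m,n)\le2$ or $m+n\le6$. Section 7 deduces Markl's conjecture. Outside that range I do not claim that the cells coincide with those of [SU2]. Nor do I claim there the symmetry $KK_{n,m}\cong KK_{m,n}$, which [SU1] asserts separately from its Theorem 1.

Several ideas are borrowed. Levels and heights on pairs of trees appear in [M2, MW, CHM]. Obtaining a diagonal by displacing a normal fan is due to Fulton and Sturmfels [FS]; see [MTTV, LA]. Our support function deforms the Minkowski sum of [CP].

From now on $m+n\ge3$, except that bare edges may occur as factors of a fraction.

## 2. Grid graphs and arrays

Consider a monomial with exactly one directed path $\pi_{xy}$ from each input $x\in[m]$ to each output $y\in[n]$. The pairs $(x,y)$ whose path passes through a given vertex $v$ form a product $I\times J$. The incoming edges of $v$ give sets $I_1\times J,\dots,I_p\times J$, and the outgoing edges give $I\times J_1,\dots,I\times J_q$.

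We call the monomial a *grid graph* if, at each vertex, $I_1,\dots,I_p$ are consecutive intervals in this order, and so are $J_1,\dots,J_q$. Let *gap* $i$ be the gap between $i$ and $i+1$. Write $S_v$ for the $p-1$ gaps separating the $I_k$, and $T_v$ for the $q-1$ gaps separating the $J_l$.

Let $A_{iy}$ be the vertex where $\pi_{iy}$ and $\pi_{i+1,y}$ merge. Let $B_{xj}$ be the vertex where $\pi_{xj}$ and $\pi_{x,j+1}$ part. We call these vertices *marks*. Thus

$$A_{iy}=v\iff i\in S_v,\ y\in J,\qquad B_{xj}=v\iff x\in I,\ j\in T_v.$$

Every vertex is a mark, so there are finitely many grid graphs for each $(m,n)$.

A *crossing* is a pair $(i,j)\in[m-1]\times[n-1]$. It has four paths, from $\{i,i+1\}$ to $\{j,j+1\}$, and is of one of two kinds:

- **closed:** $A_{ij}=A_{i,j+1}$ precedes or equals $B_{ij}=B_{i+1,j}$;
- **open:** each of $B_{ij},B_{i+1,j}$ strictly precedes each of $A_{ij},A_{i,j+1}$.

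Indeed, $A_{iy}$ and $B_{xj}$ both lie on $\pi_{xy}$ for each of the four paths. If $A_{iy}$ precedes or equals $B_{xj}$ on one of them, then $A_{iy}$ is reached from both inputs and reaches both outputs. By uniqueness all four paths pass through it, and the crossing is closed.

A *height* on a graph is a real function $h$ on its vertices that increases strictly along edges. On a grid graph it gives an *array*
$$a_{iy}=h(A_{iy}),\qquad b_{xj}=h(B_{xj}).$$
This array is *compatible*: at each crossing,

$$a_{ij}=a_{i,j+1}\le b_{ij}=b_{i+1,j}\quad\text{or}\quad \max(b_{ij},b_{i+1,j})<\min(a_{ij},a_{i,j+1}).$$

**Lemma 2.1.** *Every compatible array comes from exactly one grid graph with a height.*

*Proof.* For $s\in\mathbb R$, define a graph $X_s$ on $[m]\times[n]$. Link $(i,y)$ to $(i+1,y)$ when $s\ge a_{iy}$, and link $(x,j)$ to $(x,j+1)$ when $s\le b_{xj}$. By compatibility, if two adjacent sides of a unit square are links, then all four are. So every component of $X_s$ is a rectangle with all its links. Indeed, a link leaving a maximal such rectangle would propagate along a whole side and enlarge it.

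Take a line $\ell_{xy}=\mathbb R$ for each $(x,y)$, and identify the points at time $s$ according to the components of $X_s$. Just before time $s$, only links of the first kind can be missing from $X_s$. So a component $I\times J$ is then divided into $I_1\times J,\dots,I_p\times J$. Likewise, just after time $s$ it is divided into $I\times J_1,\dots,I\times J_q$. If $p+q\ge3$, declare the component a vertex of height $s$.

This gives a graph with $m$ inputs and $n$ outputs. Along a directed path, $I$ grows and $J$ shrinks. A path from $x$ to $y$ therefore keeps $(x,y)$ in its rectangle, and must be $\ell_{xy}$. So we have a grid graph with the given array.

Conversely, take a grid graph with a height having this array, and parametrize its paths by height. The rectangles of its points at level $s$ are the components of $X_s$. So it is the graph just constructed. ∎

## 3. The recursion

Given positive parameters $\alpha_{ij},\beta_{ij}$, call an array, or a height, *balanced* if at every crossing

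$$\begin{aligned}a_{i,j+1}&=a_{ij}+\alpha_{ij}\,(a_{ij}-b_{ij})^+,\\ b_{i+1,j}&=b_{ij}-\beta_{ij}\,(a_{ij}-b_{ij})^+,\end{aligned}\tag{2}$$

where $t^+=\max(t,0)$. Balanced arrays are compatible. They are determined by their initial values
$$z=(a_{11},\dots,a_{m-1,1};\,b_{11},\dots,b_{1,n-1})\in\mathbb R^{m+n-2},$$
which are arbitrary. By Lemma 2.1, each $z$ determines a grid graph $G(z)$. Put
$$C_G=\{z:G(z)=G\},$$
and call $G$ *admissible* if $C_G\neq\varnothing$.

For a fixed $G$, condition (2) is automatic at closed crossings. At each open crossing it imposes two homogeneous linear equations on $h$. Hence $C_G$ is a relatively open convex cone, on which $h$ depends linearly on $z$. Being balanced is preserved by positive scaling and by adding a constant.

For example, let $m=n=2$. The cases $a_{11}<b_{11}$, $a_{11}=b_{11}$ and $a_{11}>b_{11}$ give $\theta_1^2/\theta_2^1$, $\theta_2^2$ and $\theta_2^1\theta_2^1/\theta_1^2\theta_1^2$. These are the two sides of the bialgebra axiom and the homotopy between them.

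### Choice of parameters

List the $\alpha_{ij}$ by decreasing $j$, and for fixed $j$ by increasing $i$. After them list the $\beta_{ij}$ by decreasing $i$, and for fixed $i$ by increasing $j$. Call the list $\lambda_1,\lambda_2,\dots$. It is *$N$-rapid* if $0<\lambda_1<1/N$ and $0<\lambda_{k+1}<\lambda_k^N$ for all $k$.

**Lemma 3.1.** *Consider a finite system of linear equations and inequalities with coefficients in $\mathbb Z[\lambda_1,\lambda_2,\dots]$. For large $N$, it is solvable for all $N$-rapid lists or for none.*

*Proof.* Eliminate the unknowns one at a time (Fourier–Motzkin), distinguishing cases by the signs of their coefficients. Solvability then depends only on the signs of finitely many polynomials in the $\lambda_k$. Of two distinct monomials of bounded degree, the one with the smaller exponent at the last variable where they differ is larger by a factor of at least $N$, once $N$ is large. So each nonzero polynomial has the sign of one fixed term. ∎

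For each $(m,n)$ we shall meet only finitely many such systems. We fix an $N$-rapid list that is algebraically independent over $\mathbb Q$, with $N$ sufficiently large. Admissibility then does not depend on the numerical values. Two operations preserve sufficient rapidity, and so do not affect solvability:

- **restriction:** using the parameters indexed by $S\times T$, for sets of gaps $S$ and $T$, as the parameters of a smaller grid (they come in the prescribed order);
- **rescaling:** multiplying the parameters by factors from a compact subset of $(0,\infty)$ that depends only on $(m,n)$.

### Substitution

Let $G$ be a grid graph. For each vertex $v$, take a grid graph $H_v$ with the same numbers of inputs and outputs as $v$. Substituting these gives a grid graph $G[H]$. If a mark of $G$ is $v$, then the same mark of $G[H]$ lies in $H_v$. In particular, $G$ and $G[H]$ determine all the $H_v$. Crossings are of three types:

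1. A crossing that is open in $G$ stays open.
2. A crossing in $S_v\times T_v$ has the four marks of the corresponding crossing of $H_v$.
3. At any other crossing the four paths share an edge of $G$, so it stays closed.

**Lemma 3.2.** *Let $z\in C_G$.*

*(a) For all $z'$ near $z$, we have $G(z')=G[H]$ with every $H_v$ admissible.*

*(b) If every $H_v$ is admissible, then $z$ lies in the closure of $C_{G[H]}$.*

*Proof.* (a) At crossings of type 3 we have $a_{ij}<b_{ij}$ for $z$, and hence for $z'$. Fix a vertex $v$. By (2), for $i\in S_v$ the entry $a_{iy}(z')$ is constant as $y$ runs through a block $J_l$. For $j\in T_v$, the entry $b_{xj}(z')$ is constant as $x$ runs through a block $I_k$.

These constants form an array that is balanced for the parameters indexed by $S_v\times T_v$. So they define an admissible graph $H_v$ with a height. All its heights are close to the height of $v$. Together they therefore form a height on $G[H]$, whose array is that of $z'$. Lemma 2.1 gives $G(z')=G[H]$.

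(b) Let $h$ be the height on $G$ given by $z$. Write the equations at the open crossings of $G$ as $E(h)=0$, where $E$ is a linear map with one coordinate for each equation.

We claim that $E$ is surjective. Each coordinate has the form $u-\lambda w$, where $u,w$ are linear forms with integer coefficients and $w(h)=\pm(a_{ij}-b_{ij})\ne0$. Different coordinates use different parameters $\lambda$. Suppose that one coordinate $u-\lambda w$ vanishes on the common kernel $W$ of the others. The space $W$ has a basis defined over the field $K$ generated by the other parameters. Since $\lambda\notin K$, the equation $u(k)=\lambda w(k)$ forces $w(k)=0$ for each basis vector $k$. But $h\in W$ and $w(h)\neq0$. This proves the claim.

By restriction, each $H_v$ has a height $h_v$ that is balanced for the parameters indexed by $S_v\times T_v$. On the vertices of $H_v\subset G[H]$, put
$$h_\varepsilon=h(v)+\varepsilon\,(h_v+d_v),$$
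with constants $d_v$ to be chosen. The equations at crossings of type 2 hold for any $d$, and type 3 imposes nothing. The equations at crossings of type 1 read $\varepsilon(E(d)+r)=0$, where $r$ depends only on the $h_v$. Choose $d$ with $E(d)=-r$. For small $\varepsilon>0$, the function $h_\varepsilon$ is a balanced height on $G[H]$. Its initial values tend to $z$ as $\varepsilon\to0$. ∎

## 4. The polytopes

If $f$ is convex, so is $f^+$. By induction on (2), every $a_{iy}$ and every $-b_{xj}$ is therefore a convex, positively homogeneous, piecewise linear function of $z$. So is

$$\Phi(z)=\sum_{i,j}(a_{ij}-b_{ij})^+ +\sum_y\sum_{r\le s}\ \max_{r\le i\le s}a_{iy}+\sum_x\sum_{r\le s}\ \max_{r\le j\le s}(-b_{xj}).$$

**Definition 4.1.** $KK_{n,m}$ is the convex polytope with support function $\Phi$.

For $n=1$ this is the Minkowski sum of the simplices $\operatorname{conv}(e_r,\dots,e_s)$, which is Loday's associahedron [P]. For $m=1$ it is the negative of that polytope.

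**Proposition 4.2.** *The cones $C_G$ are the relatively open normal cones of $KK_{n,m}$. Let $F_G$ be the face with cone $C_G$. If $v$ has $p_v$ inputs and $q_v$ outputs, then $(F_{H_v})_v\mapsto F_{G[H]}$ is an isomorphism from the poset of nonempty faces of $\prod_v KK_{q_v,p_v}$ to that of $F_G$. Moreover $\dim F_G=\deg G$.*

*Proof.* Two distinct vectors expose the same face of a polytope exactly when its support function is affine on an open segment containing both.

On $C_G$, each maximum in $\Phi$ is attained at an entry determined by $G$. For example, $\max_{r\le i\le s}a_{iy}$ is the height of the vertex where $\pi_{ry}$ and $\pi_{s+1,y}$ merge. So $\Phi$ is linear on the relatively open convex set $C_G$, and all its points expose the same face.

Conversely, suppose that $\Phi$ is affine on an open segment $\sigma$. Each summand is convex, so each is affine on $\sigma$. This includes every $a_{iy}$ and $-b_{xj}$, by taking $r=s$. An entry that attains one of the maxima at a point of $\sigma$ then attains it on all of $\sigma$, because a nonnegative affine function with an interior zero vanishes.

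Let $z\in\sigma$, and let $v$ be a vertex of $G(z)$ with rectangle $I\times J$. At $z$ we have the following ties:

- for $y\in J$, the $a_{iy}$ with $i\in S_v$ all attain the maximum over the gaps of $I$;
- for $x\in I$, the $-b_{xj}$ with $j\in T_v$ all attain the maximum over the gaps of $J$;
- for $(i,j)\in S_v\times T_v$, both $a_{ij}-b_{ij}$ and $0$ attain $(a_{ij}-b_{ij})^+$.

These ties persist along $\sigma$. For $z'\in\sigma$ near $z$, the array defining $H_v$ in Lemma 3.2(a) is thus constant, and $H_v$ has a single vertex. So $G(z)$ is locally constant on $\sigma$, hence constant. This identifies the normal cones.

Now $F_{G'}\subseteq F_G$ exactly when $C_G$ lies in the closure of $C_{G'}$. By Lemma 3.2, this means that $G'=G[H]$ with all $H_v$ admissible. This gives the stated bijection. Apply the same criterion to $G[H]$ and to each $H_v$. Since substitution is associative, the bijection preserves inclusions in both directions.

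Finally, the cone of $\theta_m^n$ is the line $\mathbb R(1,\dots,1)$. A normal cone that is a linear subspace belongs to the whole polytope. So $\dim KK_{n,m}=m+n-3$, and $\dim F_G=\sum_v(p_v+q_v-3)=\deg G$. ∎

## 5. The free matrad

Let $U=(U_1,\dots,U_q)$ be a column of grid graphs with $p$ inputs each. Number their outputs consecutively by $1,\dots,n$, and let $T\subseteq[n-1]$ be the set of gaps between consecutive factors. Heights on the factors give numbers $a_{ky}$ for $k\in[p-1]$, $y\in[n]$, and numbers $b_{kj}$ for $k\in[p]$, $j\notin T$.

**Definition 5.1.** The column $U$ is *selected* if its factors have heights in $(0,1)$ that satisfy (2) at all $(k,j)$ with $j\notin T$, and
$$a_{k,j+1}=a_{kj}+\alpha_{kj}\qquad(k\in[p-1],\ j\in T).\tag{3}$$
Dually, number the inputs of a row consecutively, and let $S$ be the set of gaps between its factors. The row is *selected* if its factors have heights in $(0,1)$ that satisfy (2) at all $(i,l)$ with $i\notin S$, and
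$$b_{i+1,l}=b_{il}-\beta_{il}\qquad(i\in S,\ l\in[q-1]).\tag{4}$$
The *free matrad* $\mathcal H_\infty\subset\mathsf F$ is spanned by the $\theta_m^n$ and the proper fractions $U/D$ with $U$ and $D$ selected.

Equation (3) is the Fulton–Sturmfels displacement rule for a diagonal. It compares the tree at the last output of one factor with the tree at the first output of the next. The rule of [SU1] instead assigns a single face of a permutahedron to each factor. By Lemma 3.1, our rule does not depend on the numerical parameters.

**Proposition 5.2.** *The monomials of $\mathcal H_\infty$ are exactly the admissible grid graphs.*

*Proof.* The generators are admissible. A fraction $U/D$ of grid graphs is a grid graph. With $S$ and $T$ as above, its crossings $(i,j)$ are as follows.

| | $j\in T$ | $j\notin T$ |
|---|---|---|
| $i\in S$ | open, with $A$'s in $U$ and $B$'s in $D$ | a crossing of some $U_l$ |
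| $i\notin S$ | a crossing of some $D_k$ | closed |

So a height on $U/D$ is balanced exactly when it satisfies (2) inside each factor and
$$a_{i,j+1}=a_{ij}+\alpha_{ij}t_{ij},\qquad b_{i+1,j}=b_{ij}-\beta_{ij}t_{ij}\qquad\big((i,j)\in S\times T\big),\tag{5}$$
where $t_{ij}=a_{ij}-b_{ij}$. For fixed positive $t_{ij}$, these are (3) and (4) with restricted and rescaled parameters.

*Selected fractions are admissible.* Let $U$ and $D$ be selected, and let $t$ be a corner of the cube $[1,3]^{S\times T}$. By restriction and rescaling, there are heights in $(2,3)$ on $U$ and in $(0,1)$ on $D$ that satisfy (2) inside the factors and (5) for this $t$.

These conditions are convex in $(h,t)$. Multilinear interpolation between the corners therefore gives such heights $h_t$ for every $t$ in the cube, depending continuously on $t$. The map $t\mapsto\big((a_{ij}-b_{ij})(h_t)\big)_{i,j}$ sends the cube to itself. By Brouwer's theorem it has a fixed point $t$, and $h_t$ is then a balanced height on $U/D$.

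*Admissible graphs are generators or selected fractions.* Suppose that $G(z)$ is not a generator. Then $z$ is not constant, so we may assume $\min z=0$ and $\max z=1$. Put $\delta=1/(4(m+n))$. Some interval $(s-2\delta,s+2\delta)\subset[0,1]$ contains no coordinate of $z$.

The parameters are small, so $|a_{iy}-a_{i1}|<\delta$ and $|b_{xj}-b_{1j}|<\delta$, uniformly for $z$ in the unit cube. Hence no height lies in $[s-\delta,s+\delta]$. Moreover, the condition $a_{iy}>s$ depends only on $i$, and the condition $b_{xj}<s$ depends only on $j$. Let $S$ and $T$ be the sets of gaps defined by these two conditions.

The components of $X_s$ in Lemma 2.1 are then the blocks of $[m]\times[n]$ cut out by $S$ and $T$. So cutting at level $s$ writes $G(z)$ as a proper fraction $U/D$ of grid graphs. On each side the heights span less than $1$, and can be translated into $(0,1)$. They satisfy (5) with $2\delta\le t_{ij}\le2$. By restriction and rescaling, $U$ and $D$ are selected. ∎

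The factors of a selected column or row are admissible. By induction, every monomial of $\mathcal H_\infty$ is thus an iterated selected fraction of generators, as in [SU1].

### Proof of the Theorem

**Part 1** is Propositions 4.2 and 5.2.

**Part 2.** Orient each $KK_{n,m}$, giving points the positive orientation. Let $G$ be admissible, with its vertices ordered. Through barycentric subdivision, Proposition 4.2 gives a cellular homeomorphism
$$\varphi_G:\prod_v KK_{q_v,p_v}\to F_G.$$
Give $F_G$ the product orientation. Reordering the vertices changes this orientation by the Koszul sign, exactly as it changes $G$. So $\iota(G)=F_G$ is an isomorphism of graded modules.

Take the signs in (1) to be the incidence numbers of the facets of $KK_{n,m}$. Then $\iota\partial=\partial\iota$ on generators. The maps $\varphi_G\circ\prod_v\varphi_{H_v}$ and $\varphi_{G[H]}$ agree on face posets, so they induce the same orientation. The boundary formula for the product $F_G$ is therefore the Leibniz formula for $\partial G$. Hence $\partial$ preserves $\mathcal H_\infty$ and $\iota\partial=\partial\iota$. In particular, $\partial^2=0$.

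For uniqueness, let $\partial'$ be another choice of signs with $\partial'^2=0$, in which the two terms for each generator of degree one have opposite signs. By induction on $m+n$, change the signs of the smaller generators so that $\partial'=\partial$ on them. Then $\partial'\theta_m^n$ is a top-dimensional reduced cycle of the boundary sphere of $KK_{n,m}$, with coefficients $\pm1$. It therefore equals $\pm\partial\theta_m^n$.

**Part 3.** If $m=1$ or $n=1$, there are no crossings. The admissible graphs are all planar rooted trees, and they index the faces of the associahedron in the usual way. By the uniqueness argument, the orientations can be chosen to give the standard signs.

**Part 4.** The map $\mathcal H_\infty\to\mathcal H$ sends each graph of degree zero to $1$ and all other graphs to $0$. It respects fractions. Under $\iota$ it is the augmentation of the chains of a convex polytope, so it is a quasi-isomorphism. ∎

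**Remark.** The matrad product $U\otimes D\mapsto U/D$ is a chain map on its domain, because the selected columns and rows span subcomplexes. To see this, multiply the displacements in (3) or (4) by one extra unknown $\tau$. Every equation then has the form $u-\lambda w=0$, with $w\neq0$ at the given solution. Apply the proof of Lemma 3.2(b), and divide the perturbed solution by $\tau$, which is close to $1$.

## 6. Comparison with the original rule

This section and the next are not used in the proof of the Theorem. Write $L=(12)3$ and $R=1(23)$ for the binary trees with three leaves, and $\theta$ for the corolla with three leaves.

**Proposition 6.1.** *If $\min(m,n)\le2$ or $m+n\le6$, the terms of (1) are those of [SU1].*

*Proof.* Every column that occurs falls under one of the three cases below, and rows are treated dually. In these cases the bound on heights is no restriction, since solutions can be taken of the same order as the displacements.

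*The case $p\le2$ or $q=1$.* Every column of admissible graphs is selected: shrink and translate the heights of each factor. The diagonal imposes no condition here in [SU1] either.

*Two trees.* The condition is $(C_{U_1}+v)\cap C_{U_2}\ne\varnothing$, where $v=(\alpha_{k1})_k$ has strictly decreasing coordinates. For such $v$ this describes the cellular diagonal of Loday's associahedron [MTTV, LA]. Its top cells are the pairs of total dimension $p-2$ with $\max U_1\le\min U_2$ in the Tamari order [MTTV, Theorem 2]. These are exactly the terms of the Saneblidze–Umble diagonal $\Delta_K$ [SU3].

*The case $p=n=3$.* The tree at output $y$ is $L$, $\theta$ or $R$ according as $a_{1y}-a_{2y}$ is negative, zero or positive. Equation (3) strictly increases this difference. For $q\ge2$, the selected columns of maximal degree are therefore:

- $(\theta,R,R)$, $(L,\theta,R)$ and $(L,L,\theta)$;
- $(L,\theta_3^2)$, and $(\theta,e)$ for the two edges $e$ of the heptagon $KK_{2,3}$ whose first tree is $R$;
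- $(\theta_3^2,R)$, and $(e,\theta)$ for the two edges $e$ whose last tree is $L$.

These are the numerators listed under $12|34$, $124|3$ and $123|4$ in the table for $KK_{3,3}$ in [SU1]. ∎

The rule printed in [SU1, §6] attaches a face of the permutahedron $P_{p-1}$ to each factor of a column, using a row factorization. The product of these faces must lie in the left-iterated diagonal of $P_{p-1}$, which has dimension $p-2$. For a tree, the attached face has dimension at least its degree. If the trees at the outputs of a factor have no common proper bracket, its only row factorization is trivial, and the attached face is all of $P_{p-1}$.

The difficulty reported in [SU2] is in bidegree $(4,4)$, and the earlier construction is regarded there as valid for $\min(m,n)\le3$. With the rule exactly as printed, a failure occurs one step sooner. It comes from the non-coassociativity of $\Delta_K$ [MS].

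**Proposition 6.2.** *With the rule printed in [SU1], $\partial^2\theta_4^3\neq0$ for every choice of signs.*

*Proof.* In $K_4$, let $e=(123)4$, $w=(1(23))4$ and $f=1(234)$. We compute the coefficient in $\partial^2\theta_4^3$ of
$$Z=(e,w,f)/(R,R,R,R).$$
We must find the terms $G$ of $\partial\theta_4^3$ that give $Z$ when one vertex $\theta_r^s$ is replaced by a term $H$ of $\partial\theta_r^s$. All crossings of $Z$ are open.

Suppose that $r,s\ge2$, and let the vertex have rectangle $I\times J$. No crossing of type 3 can occur, so $|I|=r$ and $|J|=s$. The set $J$ is a bracket of $R$, so it is $\{2,3\}$ or $[3]$. The set $I$ is a common bracket of $w$ and $f$, so it is $[4]$. Then $H$ has degree $1$ or $2$ respectively, whereas $r+s-4$ is $2$ or $3$. This is impossible.

So $G$ arises by contracting one edge in one of the seven trees of $Z$. Write $G$ as a proper fraction with $q$ upper and $p$ lower factors. Its crossings are all open, so $p,q\ge2$. The blocks of inputs are common brackets of the upper trees, and the blocks of outputs are common brackets of the lower trees. The last two upper trees still have no common proper bracket, so $p=4$.

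If the edge is in an upper tree, the output blocks are $1|2|3$ or $1|23$. In the first case the three attached faces have total dimension at least $3$. In the second case the two faces have total dimension at least $1+2$. Neither product lies in the two-dimensional diagonal of $P_3$.

If the edge is in a lower tree, then $q=3$. Of the four possible rows, only $(\theta,R,R,R)$ lies in the iterated diagonal. The column $(e,w,f)$ lies in $(\Delta_K\otimes1)\Delta_K(K_4)$, because $e\otimes f$ is a term of $\Delta_K(K_4)$ and $e\otimes w$ is a term of $\Delta_K(e)$.

Exactly one term contributes, so the coefficient of $Z$ is $\pm1$. ∎

## 7. Markl's conjecture

Let $\Bbbk$ be a field of characteristic zero. We use the following theorem of Markl ([M1]; see also [MV, Theorem 31]). There is a differential $\partial_0$ on $\mathsf F$, with $\partial_0\theta_m^n$ a signed sum of all two-vertex grid graphs, that makes $\mathsf F$ a minimal model of the PROP of $\frac12$-bialgebras. In particular, $(\mathsf F,\partial_0)$ has no homology in positive degrees.

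**Corollary 7.1.** *$(\mathsf F,\partial)$ is a minimal model of the bialgebra PROP, and $\partial\theta_m^n$ is the sum of the oriented facets of the convex polytope $KK_{n,m}$.*

*Proof.* We follow the perturbation argument of [M1, MV]. Write $\partial=\partial'+\partial''$, where $\partial'$ preserves the first Betti number of graphs and $\partial''$ raises it. Then $\partial'^2=0$. A tree of degree $m+n-4$ has two vertices. Every two-vertex grid graph is admissible, since it has no open crossing. So $\partial'$ and $\partial_0$ have the same terms.

They agree after changing signs of generators. This is clear in degree one. Inductively, $\partial'\theta_m^n$ is a $\partial_0$-cycle of positive degree made of connected two-vertex graphs. It is therefore the boundary of a combination of corollas with permuted legs. Different permutations give disjoint sets of terms, so $\partial'\theta_m^n=\pm\partial_0\theta_m^n$.

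The differential $\partial$ preserves the number of directed paths from inputs to outputs, and there are finitely many graphs with a given number of paths. On each of these finite-dimensional summands, filter by the first Betti number. The associated graded differential is $\partial_0$, so $(\mathsf F,\partial)$ has no homology in positive degrees.

In degree zero, the boundaries of $\theta_3^1$, $\theta_1^3$ and $\theta_2^2$ impose exactly associativity, coassociativity and the bialgebra axiom. Finally, every term of (1) has at least two vertices, so the model is minimal. ∎

## References

- **[CHM]** G. Cazassus, A. Hock, T. Mazuir, *Bialgebras, and Lie monoid actions in Morse and Floer theory, I*, arXiv:2410.16225.
- **[CP]** F. Chapoton, V. Pilaud, *Shuffles of deformed permutahedra, multiplihedra, constrainahedra, and biassociahedra*, Ann. H. Lebesgue 7 (2024); arXiv:2201.06896.
- **[FS]** W. Fulton, B. Sturmfels, *Intersection theory on toric varieties*, Topology 36 (1997), 335–353.
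- **[LA]** G. Laplante-Anfossi, *The diagonal of the operahedra*, arXiv:2110.14062.
- **[M1]** M. Markl, *A resolution (minimal model) of the PROP for bialgebras*, J. Pure Appl. Algebra 205 (2006); arXiv:math/0209007 (numbering as in the arXiv version).
- **[M2]** M. Markl, *Bipermutahedron and biassociahedron*, arXiv:1209.5193.
- **[MS]** M. Markl, S. Shnider, *Associahedra, cellular W-construction and products of $A_\infty$-algebras*, Trans. Amer. Math. Soc. 358 (2006), 2353–2372.
- **[MTTV]** N. Masuda, H. Thomas, A. Tonks, B. Vallette, *The diagonal of the associahedra*, arXiv:1902.08059.
- **[MV]** M. Markl, A. A. Voronov, *PROPped up graph cohomology*, arXiv:math/0307081.
- **[MW]** S. Merkulov, T. Willwacher, *An explicit two step quantization of Poisson structures and Lie bialgebras*, arXiv:1612.00368.
- **[P]** A. Postnikov, *Permutohedra, associahedra, and beyond*, Int. Math. Res. Not. (2009), 1026–1106.
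- **[SU1]** S. Saneblidze, R. Umble, *Matrads, biassociahedra, and $A_\infty$-bialgebras*, Homology Homotopy Appl. 13 (2011), 1–57; arXiv:math/0508017.
- **[SU2]** S. Saneblidze, R. Umble, *Framed matrices and $A_\infty$-bialgebras*, arXiv:2110.11732.
- **[SU3]** S. Saneblidze, R. Umble, *Comparing diagonals on the associahedra*, arXiv:2207.08543.
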